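# Acceleration by Relaxation Hedging: Douglas–Rachford, ADMM, and PDHG at the Silver Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Can a splitting method be accelerated through its relaxation parameter alone, with its proximal steps left untouched? We show that it can, and we determine the optimal rate. For the sum of a smooth convex function and an arbitrary convex function, Douglas–Rachford splitting with any fixed proximal parameter and a suitable predetermined relaxation schedule has residual and objective error $O(T^{-p})$ after $T$ iterations, where $p=\log_2(1+\sqrt2)\approx1.2716$. No predetermined schedule has a better rate. The same rate holds for ADMM with one strongly convex block, for the primal-dual hybrid gradient method with a strongly concave dual, and for three-operator splitting.

The schedules hedge between short and long steps, as the silver stepsizes of Altschuler and Parrilo do for gradient descent. The obstacle is that the residual of a splitting method is not the gradient of any function. We show that it obeys the inequalities of a gradient up to one antisymmetric term. When two certificates are recursively glued, this term contributes only the oriented areas of two triangles. Shortening each long step by an additive constant pays for both.

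## 1 Introduction

Douglas–Rachford splitting (DRS) minimizes a sum $F=f+g$ of convex functions by the iteration

$$x_t=\operatorname{prox}_{\gamma f}(w_t),\qquad y_t=\operatorname{prox}_{\gamma g}(2x_t-w_t),\qquad w_{t+1}=w_t-\lambda_t\,(x_t-y_t).\tag{1.1}$$

It goes back to [LM79] in this generality, and applying it to a dual problem gives ADMM [EB92]. Its two parameters have different costs. Changing the proximal parameter $\gamma$ changes the subproblems and may require a new matrix factorization. Changing the relaxation $\lambda_t$ is free. This paper asks how much the relaxation can achieve.

**Mainstream approach.** Standard analyses keep $\lambda_t\in(0,2)$, so that each step is nonexpansive. The residual $\|x_T-y_T\|$ then decays at rate $T^{-1/2}$ [DY16]. If $f$ is smooth and $\gamma$ is small, the residual and the objective error decay at rate $T^{-1}$ [DY17a].

**Faster convergence via long relaxations?** Altschuler and Parrilo [AP25a, AP25b] accelerated gradient descent (GD) from $T^{-1}$ to $T^{-p}$ by mixing short steps with steps far outside the stable range. When $f=0$, iteration (1.1) is GD on the Moreau envelope of $g$, so their result applies [WMYZ24]. For two nonzero terms, acceleration by silver relaxations was left as a conjecture in [AZ25].

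**The gap between gradients and splittings.** The proofs for GD compare function values at distant iterates. For DRS there is in general no function whose gradient is $w\mapsto x-y$, even for linear problems [BSW18]. This has real consequences: without smoothness, no relaxation schedule improves on $T^{-1/2}$ (Remark 4.3). The question is whether one smooth term restores enough structure.

| | Both terms nonsmooth | One term smooth |
|---|---|---|
| Constant relaxation | $\Theta(T^{-1/2})$ | $O(T^{-1})$ for small $\gamma$ [DY17a] |
| Anchoring added to DRS | $O(T^{-1})$ [Kim21, Lie21] | $O(T^{-1})$ [Kim21, Lie21] |
| Best relaxation schedule | $\Theta(T^{-1/2})$ | $\Theta(T^{-p})$ **for every** $\gamma$ (Theorem 1.1) |

*Table 1. Rates for the residual with a fixed proximal parameter.*

### 1.1 Contribution and discussion

#### 1.1.1 Main result: acceleration by relaxation alone

Throughout, $\rho=1+\sqrt2$ and $p=\log_2\rho$. We work in a Euclidean space of any dimension. A function is $L$-smooth if its gradient is $L$-Lipschitz.

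**Theorem 1.1.** *Let $f$ be convex and $L$-smooth, let $g$ be proper, closed and convex, let $\gamma>0$, and let $w_*$ be a fixed point of (1.1).*

- *__Acceleration.__ For every $T\ge1$, the schedule of §3, which depends only on $T$ and $\gamma L$, gives*
$$\|x_T-y_T\|\le \frac{C\,\|w_0-w_*\|}{T^{p}},\qquad F(y_T)-\min F\le\frac{C\,\|w_0-w_*\|^2}{\gamma\,T^{p}},$$
*where $C$ is at most polynomial in $\gamma L$. If $\gamma L\le\frac14$ and $T=2^{k+1}-1$, then $\|x_T-y_T\|\le2\rho^{-k}\|w_0-w_*\|$.*
- *__Optimality.__ For every $T\ge1$ and every $\lambda\in\mathbb R^T$, there is an instance with $w_0\ne w_*$ on which both bounds hold in reverse, with an absolute constant in place of $C$.*

The acceleration is the new part. The optimality follows by a short reduction from the lower bound for GD in [JH26].

#### 1.1.2 Discussion of the rate

**Comparison with anchoring.** Anchoring gives residual $O(T^{-1})$, which is optimal for general nonexpansive maps. With one smooth term, Theorem 1.1 is polynomially faster and stores no anchor.

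**Linear convergence.** Suppose an error bound $\operatorname{dist}(w,\mathrm{Fix})\le\Lambda\|x-y\|$ holds. Then one run of $O(\Lambda^{1/p})$ iterations halves the distance to the fixed points. Repeating it reduces the distance by a factor $\varepsilon$ in $O(\Lambda^{0.7865}\log\frac1\varepsilon)$ iterations, for fixed $\gamma L$.

**Constants.** For $\gamma L\le\frac14$ the constants are small. For larger $\gamma L$ our constants are very large, and the result is only of asymptotic interest.

#### 1.1.3 Discussion of the schedule

The schedule has the silver pattern: two copies of a shorter schedule around one long step. The long steps are smaller than in [AP25b], and for large $\gamma L$ they are separated by runs of short steps. We do not prove the sharp constants conjectured in [AZ25], and we make no claim about the unmodified silver sequence. The guarantee concerns the final iterate.

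#### 1.1.4 Discussion of the setting

The proof uses one inequality (Definition 2.1), which other splitting methods also satisfy.

**Theorem 1.2.** *For each method below, with fixed proximal parameters, a predetermined relaxation schedule gives the stated $O(T^{-p})$ guarantee at the final iterate.*

1. *ADMM with one strongly convex block: constraint violation and objective error.*
2. *The primal-dual hybrid gradient method (PDHG) with a strongly concave dual: residual, and primal-dual gap on bounded sets.*
3. *Davis–Yin splitting with two smooth terms: residual and objective error.*

Appendix B gives the precise statements and proofs.

### 1.2 Related work

#### 1.2.1 The special case of gradient descent

Hedging, multi-step descent and recursive gluing are due to Altschuler and Parrilo [AP25a, AP25b]. Grimmer, Shu and Wang [GSW25] and Zhang and Jiang [ZJ24] recast gluing as a rule for joining blocks. Our block invariant is modeled on theirs. What we add is the antisymmetric term, its control through block averages, and a base case for large $\gamma L$.

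The exponent $p$ is optimal for predetermined stepsizes [YL26, JH26], although adaptive or random stepsizes can beat it [Div26]. Bok and Altschuler [BA25] obtain the silver rate for proximal GD by varying the proximal parameter itself.

#### 1.2.2 The general case of splitting methods

The closest earlier works are [WMYZ24], which treats a single function, and [AZ25]. To our knowledge, no rate $O(T^{-1-\epsilon})$ was known for (1.1) with fixed $\gamma$ and two general terms, one of them smooth.

Faster rates are available after changing the method. Momentum gives $O(T^{-2})$ when a term is quadratic [PSB14, GOSB14]. Varying the proximal parameters gives $O(T^{-2})$ in certain error measures under strong convexity [CP11, DY17b]. We do not improve on those methods. For min-max problems, stepsize schedules have been used for gradient descent-ascent [SA25] and, in the biaffine case, for extragradient [WZCL26].

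### 1.3 Organization

§2 isolates the structure of the DRS residual. §3 defines the schedule. §4 derives Theorem 1.1 from a block invariant, and §5 proves that invariant by recursive gluing. §6 lists open questions. The appendices contain the base case for large $\gamma L$ and the proof of Theorem 1.2.

## 2 Conceptual overview: twisted gradients

### 2.1 The residual is a gradient up to a twist

For pairs of vectors $\zeta=(R,u)$ and $\zeta'=(R',u')$, define the antisymmetric bilinear form

$$\Omega(\zeta,\zeta')=\langle u',R\rangle-\langle u,R'\rangle .$$

A subscript denotes evaluation at a point. Thus $R_i=R(w_i)$ and $\zeta_i=(R_i,u_i)$.

**Definition 2.1.** A map $R$ is a *$\sigma$-twisted gradient* if there are a real function $E$ and a vector field $u$ such that, for all points $w_i,w_j$,

$$Q_{ij}:=E_i-E_j-\langle R_j,w_i-w_j\rangle-\Omega(\zeta_i,\zeta_j)\ \ge\ \|R_i-R_j\|^2+\tfrac1\sigma\|u_i-u_j\|^2.\tag{2.1}$$

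When $u=0$, this is the co-coercivity inequality for a $\frac12$-smooth convex function $E$. The condition weakens as $\sigma$ grows, so we always assume $\sigma\ge1$.

**Lemma 2.2.** *In (1.1), the map $R(w)=\frac12(x-y)$ is a $\sigma$-twisted gradient with $\sigma=\max\{1,4\gamma L\}$.*

*Proof.* Replace $(f,g)$ by $(\gamma f,\gamma g)$, so that $f$ is $\gamma L$-smooth. Put $r=x-y$ and $u=w-x$. Then $u=\nabla f(x)$ and $r-u\in\partial g(y)$. Hence

$$D^f_{ij}:=f(x_i)-f(x_j)-\langle u_j,x_i-x_j\rangle\ge\tfrac{2}{\sigma}\|u_i-u_j\|^2,$$
$$D^g_{ij}:=g(y_i)-g(y_j)-\langle r_j-u_j,y_i-y_j\rangle\ge0 .$$

Let $\hat E=f(x)+g(y)+\frac12\|r\|^2$. Substituting $x=w-u$ and $y=w-u-r$ gives

$$D^f_{ij}+D^g_{ij}+\tfrac12\|r_i-r_j\|^2=\hat E_i-\hat E_j-\langle r_j,w_i-w_j\rangle-\big(\langle u_j,r_i\rangle-\langle u_i,r_j\rangle\big).\tag{2.2}$$

Divide by two and take $E=\hat E/2$. ∎

From now on we study

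$$w_{t+1}=w_t-\alpha_tR(w_t)\tag{2.3}$$

for a twisted gradient $R$ with a zero $w_*$. For DRS, $\lambda_t=\alpha_t/2$.

### 2.2 Short steps do not see the twist

The twist cancels between two points:

$$Q_{ij}+Q_{ji}=\langle R_i-R_j,\,w_i-w_j\rangle .\tag{2.4}$$

Taking $w_j=w_*$ gives $\langle R(w),w-w_*\rangle\ge2\|R(w)\|^2$. So $\|R(w)\|\le\frac12\|w-w_*\|$, and a unit step does not increase the distance to $w_*$. Applying (2.4) to the two ends of a unit step gives

$$\|R_t\|^2-\|R_{t+1}\|^2\ \ge\ \|R_t-R_{t+1}\|^2+\tfrac4\sigma\|u_t-u_{t+1}\|^2.\tag{2.5}$$

### 2.3 Multi-step descent sees it as an area

A *block* $X$ is a run of (2.3) with positive steps, from $w_s$ to $w_e$. With sums over $s\le j<e$, define

$$H=\sum\alpha_j,\qquad \bar\zeta_X=(\bar R_X,\bar u_X)=\frac1H\sum\alpha_j\zeta_j,\qquad \xi_X=\bar\zeta_X-\zeta_e,\qquad W_X(i)=\frac1H\sum\alpha_jQ_{ij}.$$

Note that $H\bar R_X=w_s-w_e$. For any point $w_i$, expanding the definition of $Q$ gives the *triangle identity*

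$$W_X(i)-W_X(e)+Q_{ei}=\langle\bar R_X-R_i,\,w_e-w_i\rangle-\Omega(\xi_X,\,\zeta_e-\zeta_i).\tag{2.6}$$

Here the values of $E$ cancel. The three twists add up to $\Omega(\zeta_i,\bar\zeta_X)+\Omega(\bar\zeta_X,\zeta_e)+\Omega(\zeta_e,\zeta_i)=\Omega(\xi_X,\zeta_e-\zeta_i)$.

This term is, up to a factor, the oriented area of the triangle with vertices $\zeta_i,\bar\zeta_X,\zeta_e$. It is quadratic in differences, and it involves the block only through its average and its endpoint. We therefore track the *slack*

$$\Phi_X=\frac{H^2}{2}\Big(\|\bar R_X\|^2-\|R_e\|^2\Big)-H\,W_X(e).\tag{2.7}$$

For a true gradient, $\Phi_X\ge0$ would suffice to prove the rate. We prove that $\Phi_X$ also dominates a quadratic form in $\xi_X$. That surplus pays for the areas at the next level of the recursion.

## 3 The relaxation schedule

The schedule has a leaf length $n$ and a shift $\omega$. The analysis also uses a constant $c$.

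- **Case I ($\sigma=1$).** Set $n=1$, $\omega=0$ and $c=\frac12$.
- **Case II ($\sigma>1$).** Set $c=\frac1{256\sigma}$ and $\omega=100\sigma/c^2$. Set $n=\tau^5$, where $\tau$ is the least positive integer with
$$\tau\ge4\omega K,\qquad K:=14\sigma\log_2^2(2\tau^5).\tag{3.1}$$

In both cases $n\ge100\omega$, and $n$ is at most polynomial in $\sigma$.

Let $\pi_0$ consist of $n$ unit steps. Writing $H_k$ for the sum of $\pi_k$, define

$$\pi_{k+1}=\big[\,\pi_k,\ \ H_k/\rho-\omega,\ \ \pi_k\,\big].\tag{3.2}$$

In Case I the pattern begins

$$\pi_0=[1],\qquad\pi_1=[1,\rho^{-1},1],\qquad\pi_2=[\pi_1,1,\pi_1],\qquad\pi_3=[\pi_2,\rho,\pi_2].$$

The length of $\pi_k$ is $T_k=2^k(n+1)-1$. Since $2+\rho^{-1}=\rho$, we have $H_{k+1}=\rho H_k-\omega$, and so

$$H_k=\rho^k\Big(n-\frac\omega{\sqrt2}\Big)+\frac\omega{\sqrt2}\ \ge\ \max\Big\{n,\ \frac n2\rho^k\Big\}.\tag{3.3}$$

In particular, all steps are positive.

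For a general horizon $T$, run the longest $\pi_k$ that fits and finish with unit steps. If $T<n$, use unit steps only.

## 4 Analysis of the convergence rate

Give pairs $\zeta=(R,u)$ the norm

$$|\zeta|^2=\max\{1,\omega\}\,\|R\|^2+\tfrac1\sigma\|u\|^2,$$

with inner product $(\cdot,\cdot)$. Put $\epsilon=\sqrt{\sigma/\max\{1,\omega\}}$. Then $\epsilon=1$ in Case I and $\epsilon=c/10$ in Case II.

View $\zeta$ as the complex vector $\sqrt{\max\{1,\omega\}}\,R+\mathrm i\,u/\sqrt\sigma$. The Hermitian product then has real part $(\zeta,\zeta')$ and imaginary part $\pm\Omega(\zeta,\zeta')/\epsilon$. By Cauchy–Schwarz, for all real $s,t$,

$$\big|s\,(\zeta,\zeta')+t\,\Omega(\zeta,\zeta')\big|\le\sqrt{s^2+\epsilon^2t^2}\;|\zeta|\,|\zeta'|.\tag{4.1}$$

In §5 we prove that every block $X$ run with $\pi_k$, from any starting point, satisfies

$$\Phi_X\ \ge\ c\,H_k\,|\xi_X|^2.\tag{4.2}$$

### 4.1 Upper bound

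**Theorem 4.1.** *Let $R$ be a $\sigma$-twisted gradient with a zero $w_*$. After the $T_k$ steps of $\pi_k$,*

$$\|w_{T_k}-w_*\|^2+(H_k^2-2\omega H_k)\,\|R(w_{T_k})\|^2\le\|w_0-w_*\|^2.\tag{4.3}$$

*For every $T\ge1$, the schedule of §3 gives $\|w_T-w_*\|\le\|w_0-w_*\|$ and $\|R(w_T)\|\le C_\sigma T^{-p}\|w_0-w_*\|$, with $C_\sigma$ at most polynomial in $\sigma$.*

*Proof.* Write $H=H_k$ and $e=T_k$. Since $H\bar R_X=w_0-w_e$,

$$H\langle\bar R_X,w_e-w_*\rangle=\tfrac12\|w_0-w_*\|^2-\tfrac12\|w_e-w_*\|^2-\tfrac12H^2\|\bar R_X\|^2 .$$

Insert this and (2.7) into (2.6) with $i=*$. The result is

$$\tfrac12\|w_0-w_*\|^2-\tfrac12\|w_e-w_*\|^2=\tfrac12H^2\|R_e\|^2+\Phi_X+H\big[W_X(*)+Q_{e*}+\Omega(\xi_X,\zeta_e-\zeta_*)\big].$$

In both cases $\epsilon^2\le4c$. So (4.1) and (2.1) give

$$|\Omega(\xi_X,\zeta_e-\zeta_*)|\le c|\xi_X|^2+|\zeta_e-\zeta_*|^2\le c|\xi_X|^2+Q_{e*}+\omega\|R_e\|^2 .$$

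Together with (4.2) and $W_X(*)\ge0$, this proves (4.3).

By §2.2, the trailing unit steps increase neither the residual nor the distance to $w_*$. If $T_k\le T<T_{k+1}$, then $2^k\ge T/(4n)$, so $H_k\ge\frac n2(T/4n)^p$ by (3.3). Also $H_k^2-2\omega H_k\ge H_k^2/2$. This proves the rate for $T\ge n$. For $T<n$, use $\|R(w_T)\|\le\|w_0-w_*\|\le n^pT^{-p}\|w_0-w_*\|$. ∎

*Proof of acceleration in Theorem 1.1.* The residual bounds follow from Lemma 2.2 and Theorem 4.1. If $\gamma L\le\frac14$, we are in Case I, where $H_k=\rho^k$ and $T_k=2^{k+1}-1$.

For the objective, note that

$$\nabla f(y)-\nabla f(x)+(x-y)/\gamma\in\partial F(y).$$

So $x_*=\operatorname{prox}_{\gamma f}(w_*)$ minimizes $F$. The map $w\mapsto y$ is nonexpansive, so $\|y_T-x_*\|\le\|w_0-w_*\|$. Convexity now gives

$$F(y_T)-\min F\le(L+1/\gamma)\,\|x_T-y_T\|\,\|w_0-w_*\|.\qquad∎$$

### 4.2 Lower bound

We use the following result of Jeong and Hong.

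**Proposition 4.2** ([JH26, Proposition 2.1]). *There is an absolute constant $C_0$ with the following property. For every $\kappa>1$, $T\ge1$ and $h\in\mathbb R^T$, GD with stepsizes $h$ satisfies*

$$\sup\frac{\|w_T-w_*\|^2}{\|w_0-w_*\|^2}\ge(1-\kappa^{-1/p})^{C_0T}.$$

*The supremum is over all dimensions, all $1$-smooth and $\frac1\kappa$-strongly convex functions, and all $w_0\neq w_*$.*

*Proof of optimality in Theorem 1.1.* By rescaling, assume $\gamma=1$. Apply Proposition 4.2 with $\kappa=(T+1)^p$ and $h=\lambda/2$. We obtain a function $\psi$ and a starting point for which $\|w_T-w_*\|^2\ge\frac12e^{-C_0}\|w_0-w_*\|^2$.

Take $f=0$ and $g=\big((\psi/2)^*-\frac12\|\cdot\|^2\big)^*$. The Moreau envelope of $g$ is $\psi/2$. So $x_t=w_t$ and $x_t-y_t=\frac12\nabla\psi(w_t)$, and DRS reproduces this GD trajectory.

Strong convexity gives $\|x_T-y_T\|\ge\frac1{2\kappa}\|w_T-w_*\|$. Smoothness gives $\|y_T-w_*\|\ge\frac12\|w_T-w_*\|$. Finally, $g\ge\psi/2$ and the two functions have the same minimum, so $g(y_T)-\min g\ge\frac1{4\kappa}\|y_T-w_*\|^2$. ∎

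**Remark 4.3 (smoothness is needed).** Let $f$ and $g$ be the indicators of two lines through the origin of $\mathbb C$, at angle $\vartheta$. Then $x-y=(1-e^{\pm\mathrm i\vartheta}\cos\vartheta)\,w$, so $\|x-y\|=\|w\|\sin\vartheta$. A step with any real $\lambda$ multiplies $\|w\|^2$ by $1-\lambda(2-\lambda)\sin^2\vartheta\ge\cos^2\vartheta$. With $\sin^2\vartheta=\frac1{T+1}$, every schedule has $\|x_T-y_T\|^2\ge\|w_0\|^2/(e(T+1))$.

## 5 Certificate of the convergence rate

**Theorem 5.1.** *Every block run with $\pi_k$ satisfies (4.2).*

### 5.1 Recursive gluing

Let $Z$ consist of a block $X$ ending at $w_a$, then one step of size $\theta H$, then a block $Y$ ending at $w_e$. Suppose $X$ and $Y$ both have step sum $H$. Put

$$\nu=2+\theta,\qquad\delta=1-2\theta-\theta^2,\qquad d=\zeta_a-\zeta_e .$$

Then $Z$ has step sum $\nu H$, and

$$\nu\,\xi_Z=\xi_X+(1+\theta)\,d+\xi_Y.\tag{5.1}$$

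**Lemma 5.2 (gluing identity).**

$$\begin{aligned}\Phi_Z={}&\Phi_X+\nu^2\Phi_Y+\frac{\delta H^2}{2}\|R_a-\bar R_Y\|^2\\&+H\Big[\nu W_Y(a)+(\nu^2-\nu-1)W_Y(e)+Q_{ea}\Big]+H\Big[\Omega(\xi_X,d)+\nu\,\Omega(d,\xi_Y)\Big].\end{aligned}\tag{5.2}$$

*Proof.* Let $v=\theta R_a+\bar R_Y$, so that $w_a-w_e=Hv$. By definition,

$$\Phi_Z/H=\tfrac H2\big(\|\bar R_X+v\|^2-\nu^2\|R_e\|^2\big)-W_X(e)-\theta Q_{ea}-W_Y(e).$$

Apply (2.6) to $X$ with $i=e$, and eliminate $Q_{ae}$ by (2.4). Apply (2.6) to $Y$ with $i=a$. This gives

$$W_X(e)=W_X(a)+Q_{ea}+H\langle\bar R_X-R_a,v\rangle-\Omega(\xi_X,d),$$
$$0=W_Y(a)-W_Y(e)+Q_{ea}+H\langle\bar R_Y-R_a,v\rangle+\Omega(d,\xi_Y).$$

Substitute the first equation and add $\nu$ times the second:

$$\Phi_Z/H=\tfrac H2\mathcal B-W_X(a)+\nu W_Y(a)-(1+\nu)W_Y(e)+Q_{ea}+\Omega(\xi_X,d)+\nu\,\Omega(d,\xi_Y),$$

where

$$\mathcal B=\|\bar R_X\|^2+\|v\|^2+2\langle R_a,v\rangle+2\nu\langle\bar R_Y-R_a,v\rangle-\nu^2\|R_e\|^2 .$$

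After expanding $v$, the coefficients of $\|R_a\|^2$, $\langle R_a,\bar R_Y\rangle$ and $\|\bar R_Y\|^2$ are $\delta-1$, $-2\delta$ and $1+2\nu=\nu^2+\delta$. Therefore

$$\mathcal B=\big(\|\bar R_X\|^2-\|R_a\|^2\big)+\nu^2\big(\|\bar R_Y\|^2-\|R_e\|^2\big)+\delta\|R_a-\bar R_Y\|^2 .$$

Now use the definitions of $\Phi_X$ and $\Phi_Y$. ∎

The silver ratio appears because $\delta$ vanishes at $\theta=1/\rho$. For $0<\theta\le 1/\rho$, the square and the first bracket in (5.2) are nonnegative. The two areas are the only new terms of indefinite sign.

### 5.2 Certificate verification

*Proof of Theorem 5.1.* We argue by induction on $k$. By (2.1) and Jensen's inequality,

$$W_Y(i)\ge\|\bar R_Y-R_i\|^2+\tfrac1\sigma\|\bar u_Y-u_i\|^2.\tag{5.3}$$

**Case I.** For a single unit step, (2.4) gives

$$\Phi=Q_{01}-\tfrac12\|R_0-R_1\|^2\ge\tfrac12|\zeta_0-\zeta_1|^2,$$

which is (4.2) for $k=0$.

In the inductive step, $\nu=\rho$, $\delta=0$ and $\nu^2-\nu-1=\rho$. By (5.1)–(5.3), the quantity $\Phi_Z/H-\frac\rho2|\xi_Z|^2$ is at least

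$$\tfrac12|\xi_X|^2+\Big(\tfrac{\rho^2}2+\rho\Big)|\xi_Y|^2+\rho|d-\xi_Y|^2+|d|^2+\Omega(\xi_X,d)+\rho\,\Omega(d,\xi_Y)-\tfrac1{2\rho}\big|\xi_X+\sqrt2\,d+\xi_Y\big|^2 .$$

Write $A=|\xi_X|$, $B=|\xi_Y|$ and $D=|d|$, and expand.

- The coefficients of $A^2$, $D^2$ and $B^2$ are $\frac12-\frac1{2\rho}>0.29$, exactly $3$, and $\frac{\rho^2}2+2\rho-\frac1{2\rho}>7.5$.
- By (4.1), the cross terms in $(\xi_X,d)$ are at most $\sqrt{2/\rho^2+1}\,AD\le1.16\,AD$ in absolute value.
- Those in $(d,\xi_Y)$ are at most $\sqrt{(2\rho+\sqrt2/\rho)^2+\rho^2}\,DB\le5.93\,DB$.
- The one in $(\xi_X,\xi_Y)$ is at most $AB/\rho\le0.42\,AB$.

The expression is therefore at least

$$0.29\,(A-2D-0.725B)^2+1.84\,D^2-6.78\,DB+7.34\,B^2 .$$

This is nonnegative, because $6.78^2<4\cdot1.84\cdot7.34$.

**Case II.** The base case is Lemma A.1. In the inductive step, $\theta=1/\rho-\omega/H$ with $H\ge100\omega$. Hence

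$$\nu\ge2.4,\qquad 1+\theta\le\sqrt2,\qquad\delta=2\sqrt2\,\frac\omega H-\frac{\omega^2}{H^2}\ge\frac{2\omega}H .$$

Put $\eta=\zeta_a-\bar\zeta_Y=d-\xi_Y$. In (5.2), the square controls the $R$-part of $H|\eta|^2$. The term $H\nu W_Y(a)$ controls its $u$-part, by (5.3). So

$$\Phi_Z/H\ge\Sigma+\Omega(\xi_X,\eta+\xi_Y)+\nu\,\Omega(\eta,\xi_Y),\qquad\Sigma:=c|\xi_X|^2+c\nu^2|\xi_Y|^2+|\eta|^2 .$$

By (4.1), the areas are at most

$$\tfrac c{10}\big(|\xi_X||\eta|+|\xi_X||\xi_Y|+\nu|\eta||\xi_Y|\big)\le\tfrac1{10}\Sigma$$

in absolute value. By (5.1), $\nu\xi_Z=\xi_X+\nu\xi_Y+(1+\theta)\eta$. Cauchy–Schwarz then gives

$$c\nu|\xi_Z|^2\le\frac{2+2c}{\nu}\,\Sigma\le\tfrac9{10}\Sigma .$$

Thus $\Phi_Z\ge c\,\nu H\,|\xi_Z|^2$. ∎

## 6 Future work

**Leaf length.** Our leaves have length about $\sigma^{20}$ up to logarithms. We expect that nearly linear length suffices. That would make the schedule practical for large proximal parameters.

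**Unknown parameters.** The schedule needs an upper bound on $\gamma L$. Can the observed residuals replace this knowledge?

**Other iterations.** Which other fixed-point methods have twisted gradients as residuals? Splittings with many terms and decentralized methods are natural candidates.

## Appendix A Deferred details for §5

**Lemma A.1.** *In Case II, a block of $n$ unit steps satisfies $\Phi\ge cn|\xi|^2$.*

The difficulty is that the residual can rotate for about $\sigma$ steps. We combine two bounds on $\Phi$. One follows the trajectory step by step. The other treats the earliest iterates by comparing them directly with the last.

*Proof.* Index the block by $0,\dots,n$, and put

$$G_t=R_t-R_n,\qquad m_t=\|R_t\|^2-\|R_n\|^2=\|G_t\|^2+2\langle R_n,G_t\rangle,$$
$$\Delta R_t=R_t-R_{t+1},\qquad\Delta u_t=u_t-u_{t+1}.$$

By (2.5), the sequence $m_t$ decreases to $m_n=0$, and

$$m_t-m_{t+1}\ge\|\Delta R_t\|^2+\tfrac4\sigma\|\Delta u_t\|^2.\tag{A.1}$$

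**Step 1: a cycle identity.** Summing the definition of $Q$ around the cycle $t,t+1,\dots,n,t$ gives

$$\sum_{s=t}^{n-1}Q_{s,s+1}+Q_{nt}=\sum_{s=t}^{n-1}\langle R_t-R_{s+1},R_s\rangle-\mathcal A_t,\tag{A.2}$$

where $\mathcal A_t$ is the sum of the twists. Note that

$$\Omega(\zeta_i,\zeta_j)=\langle u_j-u_i,R_i+R_j\rangle+\langle u_i,R_i\rangle-\langle u_j,R_j\rangle .$$

The last two terms telescope around the cycle. So for every vector $z$,

$$\mathcal A_t=-\sum_{s=t}^{n-1}\langle\Delta u_s,\,R_s+R_{s+1}-2z\rangle+\langle u_t-u_n,\,R_n+R_t-2z\rangle.\tag{A.3}$$

**Step 2: the residual cannot turn without shrinking.** We claim that

$$\|G_t\|^2\le K\,m_t\qquad\text{for all }t.\tag{A.4}$$

Let $\ell=n-t\ge1$ and $S=\sum_{s=t}^n\|R_s-R_t\|^2$. Use (2.1) on the left of (A.2). On the right, use

$$2\langle R_t-R_{s+1},R_s\rangle=\|R_t\|^2-\|R_{s+1}\|^2-\|R_s-R_t\|^2+\|\Delta R_s\|^2 .$$

This yields

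$$\tfrac12S+\tfrac1\sigma\|u_t-u_n\|^2\le\tfrac12\ell m_t+|\mathcal A_t| .$$

By (A.3) with $z=R_t$, and by (A.1),

$$|\mathcal A_t|\le\sqrt{\sigma m_tS}+\tfrac1\sigma\|u_t-u_n\|^2+\tfrac\sigma4\|G_t\|^2 .$$

Now $\sqrt{\sigma m_tS}\le S/4+\sigma m_t$, and $\|G_t\|^2\le\ell m_t$ by (A.1). Hence $S\le7\sigma\ell m_t$.

At least $\ell/2$ indices $s$ satisfy $0\le n-s\le\ell/2$. One of them has $\|R_s-R_t\|^2\le14\sigma m_t$. Repeating from $s$, we reach $n$ in at most $\log_2(2n)$ jumps. Since $m$ is nonincreasing, the triangle inequality gives (A.4).

**Step 3: two bounds on the slack.** Define

$$\Gamma_j=\sum_{t\ge j}\|G_t\|^2,\qquad\Gamma=\Gamma_0,\qquad J=\sum_tt\,m_t+\tfrac1\sigma\|\Delta u_0\|^2 .$$

Summation by parts in (A.1) gives the first inequality below, and (A.4) gives the second:

$$\sum_t(t+1)^2\|\Delta u_t\|^2\le\sigma J,\qquad\Gamma_j\le KJ/j\quad(j\ge1).\tag{A.5}$$

By (A.3) with $z=R_n$, we have $|\mathcal A_t|\le\sum_{s\ge t}\|\Delta u_s\|\big(\|G_s\|+\|G_{s+1}\|+\|G_t\|\big)$. Sum over $t\ge j$. Then apply Cauchy–Schwarz, (A.5), and Hardy's inequality $\sum_s\big(\frac1{s+1}\sum_{t\le s}a_t\big)^2\le4\sum_ta_t^2$. We obtain

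$$\sum_{t\ge j}|\mathcal A_t|\le4\sqrt{\sigma J\,\Gamma_j}\qquad(j\ge0).\tag{A.6}$$

Next, insert $w_t-w_n=(n-t)R_n+\sum_{s\ge t}G_s$ into (2.4), and use the result to eliminate $Q_{nt}$ from (2.7). This gives

$$\Phi=\sum_{t<n}P_t,\qquad P_t:=Q_{tn}-\tfrac12\|G_t\|^2+\sum_{s>t}\langle R_n,G_s\rangle.\tag{A.7}$$

By (A.2) and (2.4), $Q_{tn}=\sum_{s=t}^{n-1}\big(Q_{s,s+1}+\langle G_{s+1},R_s\rangle\big)+\mathcal A_t$. Writing $R_s=R_n+G_s$ and polarizing $\langle G_{s+1},G_s\rangle$, we get

$$P_t=\sum_{s=t}^{n-1}\Big(Q_{s,s+1}-\tfrac12\|\Delta R_s\|^2\Big)+\sum_{s>t}m_s+\mathcal A_t.\tag{A.8}$$

Each bracket is at least $\frac1\sigma\|\Delta u_s\|^2$. Summing (A.8) over $t$ and using (A.6) gives the first bound:

$$\Phi\ge J-4\sqrt{\sigma J\Gamma}\ge\tfrac12J-8\sigma\Gamma.\tag{A.9}$$

For the second bound, use $Q_{tn}\ge\|G_t\|^2$ in (A.7) when $t<\tau$. Use $P_t\ge\mathcal A_t$ when $t\ge\tau$. Then

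$$\Phi\ge\tfrac12(\Gamma-\Gamma_\tau)+\sum_s\min\{s,\tau\}\langle R_n,G_s\rangle-4\sqrt{\sigma J\Gamma_\tau}.$$

We bound the middle sum in two ranges.

- For $s\ge\tau^2$, the inequality $m_s\ge0$ gives $\langle R_n,G_s\rangle\ge-\frac12\|G_s\|^2$. By (A.5), these terms total at least $-\frac K{2\tau}J$.
- For $s<\tau^2\le n/2$, identity (2.4) gives $\langle G_s,w_s-w_n\rangle\ge0$, and so $\langle R_n,G_s\rangle\ge-\|G_s\|\sqrt{2\Gamma/n}$. These terms total at least $-\tau\sqrt{2\tau^2/n}\;\Gamma=-\sqrt{2/\tau}\;\Gamma$.

Therefore

$$\Phi\ge\Big(\tfrac12-\sqrt{2/\tau}\Big)\Gamma-\Big(\tfrac K\tau+4\sqrt{\sigma K/\tau}\Big)J\ \ge\ \tfrac12\Gamma-c\,(\Gamma+J).\tag{A.10}$$

The last step uses $1/\tau\le K/\tau\le\frac1{4\omega}=\frac{c^2}{400\sigma}$, from (3.1).

**Step 4: conclusion.** Add $\frac1{32\sigma}$ times (A.9) to (A.10). Since $\frac1{64\sigma}=4c$, we get $(1+\frac1{32\sigma})\Phi\ge3c(\Gamma+J)$. Hence $\Phi\ge2c(\Gamma+J)$.

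It remains to bound $\xi$. We have $n(\bar u-u_n)=\sum_t(t+1)\Delta u_t$, so $n\|\bar u-u_n\|^2\le\sigma J$ by (A.5). Splitting $\sum_tG_t$ at $\tau$ gives

$$n\|\bar R-R_n\|^2\le\frac{2\tau}n\Gamma+2\Gamma_\tau\le\frac{2K}\tau(\Gamma+J)\le\frac{\Gamma+J}{2\omega}.$$

Thus $n|\xi|^2\le2(\Gamma+J)\le\Phi/c$. ∎

## Appendix B Deferred details for Theorem 1.2

All functions below are proper, closed and convex. We assume that the subproblems are solvable and that the iteration has a fixed point $w_*$.

### B.1 ADMM

Consider minimizing $\phi(a)+\psi(b)$ subject to $Aa+Bb=z$, where $\phi$ is $\mu$-strongly convex. Relaxed ADMM [EB92] with penalty $\gamma$ can be written as

$$a_t=\arg\min_a\ \phi(a)+\langle w_t,Aa\rangle+\tfrac\gamma2\|Aa\|^2,\qquad x_t=w_t+\gamma Aa_t,$$
$$b_t\in\arg\min_b\ \psi(b)+\langle x_t,Bb\rangle+\tfrac\gamma2\|Aa_t+Bb-z\|^2,\qquad w_{t+1}=w_t+\lambda_t\gamma\,r_t,$$

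where $r_t=Aa_t+Bb_t-z$.

Put $y_t=x_t+\gamma r_t$. The optimality conditions are $-A^\top x_t\in\partial\phi(a_t)$ and $-B^\top y_t\in\partial\psi(b_t)$. So this is (1.1) for $f=\phi^*(-A^\top\cdot)$ and $g=\psi^*(-B^\top\cdot)+\langle z,\cdot\rangle$. The function $f$ is $\|A\|^2/\mu$-smooth, so Theorem 1.1 gives $\|r_T\|=O(T^{-p})$.

Let $(a_*,b_*,x_*)$ be the primal-dual solution generated by $w_*$. The subgradient inequalities give

$$-\langle x_*,r_T\rangle\le\phi(a_T)+\psi(b_T)-\phi(a_*)-\psi(b_*)\le\big\langle r_T,\ \gamma A(a_T-a_*)-y_T\big\rangle .$$

The maps $w\mapsto y$ and $w\mapsto w-x=-\gamma Aa$ are nonexpansive. So both sides are at most $(\|x_*\|+2\|w_0-w_*\|)\,\|r_T\|$ in absolute value.

### B.2 PDHG

Let $\mathcal L(x,y)=\phi(x)+\langle Ax,y\rangle-\psi(y)$, where $\psi$ is $\mu$-strongly convex. Fix $\gamma_1,\gamma_2>0$ with $\gamma_1\gamma_2\|A\|^2<1$. For $w=(x,y)$, relaxed PDHG [CP11] is

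$$\hat x=\operatorname{prox}_{\gamma_1\phi}(x-\gamma_1A^\top y),\qquad\hat y=\operatorname{prox}_{\gamma_2\psi}\big(y+\gamma_2A(2\hat x-x)\big),\qquad w^+=w-\lambda r,$$

where $r=w-\hat w$ and $\hat w=(\hat x,\hat y)$. Following [HY12], we use the inner product defined by

$$M=\begin{pmatrix}I/\gamma_1&-A^\top\\-A&I/\gamma_2\end{pmatrix}\succ0 .$$

Write $Mr=(a,b)$. Then $a\in\partial_x\mathcal L(\hat w)$ and $b\in\partial_y(-\mathcal L)(\hat w)$. Bound $\mathcal L(\hat x_i,\hat y_j)$ from below by convexity at $\hat w_j$, and from above by strong concavity at $\hat w_i$. This gives

$$\mathcal L(\hat w_i)-\mathcal L(\hat w_j)-\langle r_j,\hat w_i-\hat w_j\rangle_M+\langle b_i+b_j,\hat y_i-\hat y_j\rangle\ge\tfrac\mu2\|\hat y_i-\hat y_j\|^2 .$$

Put $u=(0,\hat y)$ and $\hat E=\mathcal L(\hat w)+\frac12\|r\|_M^2+\langle b,\hat y\rangle$. Then $\langle u_i,r_j\rangle_M=\langle\hat y_i,b_j\rangle$. Adding $\frac12\|r_i-r_j\|_M^2$ to both sides shows that the right side of (2.2), taken in the $M$ inner product, is at least

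$$\tfrac12\|r_i-r_j\|_M^2+\tfrac{\mu\gamma_2}2\|u_i-u_j\|_M^2 .$$

So $r/2$ is a twisted gradient with $\sigma=\max\{1,4/(\mu\gamma_2)\}$. With $\lambda_t=\alpha_t/2$, Theorem 4.1 gives $\|r_T\|_M=O(T^{-p})\|w_0-w_*\|_M$, and $\hat w_T$ stays bounded. For every $(x,y)$ in the domain of $\mathcal L$,

$$\mathcal L(\hat x_T,y)-\mathcal L(x,\hat y_T)\le\|r_T\|_M\,\|\hat w_T-(x,y)\|_M .$$

### B.3 Davis–Yin splitting

Consider minimizing $f+g+h$, where $f$ is $L_f$-smooth and $h$ is $L_h$-smooth, with $\gamma L_h\le1$. The method of [DY17b] is (1.1) with

$$y=\operatorname{prox}_{\gamma g}\big(2x-w-\gamma\nabla h(x)\big).$$

Absorb $\gamma$ into the three functions. Put $r=x-y$, $s=\nabla h(x)$ and $u=\nabla f(x)+s/2$. Define $D^f_{ij}$, $D^h_{ij}$ and $D^g_{ij}$ as in Lemma 2.2, using the subgradients $\nabla f(x)$, $s$ and $r-\nabla f(x)-s$. Let

$$\hat E=f(x)+h(x)+g(y)+\tfrac12\|r\|^2-\tfrac12\langle s,r\rangle .$$

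The same substitution as before shows that the right side of (2.2) equals

$$D^f_{ij}+D^g_{ij}+D^h_{ij}+\tfrac12\|r_i-r_j\|^2-\tfrac12\langle s_i-s_j,r_i-r_j\rangle .$$

Since $D^h_{ij}\ge\frac12\|s_i-s_j\|^2$, this is at least $D^f_{ij}+\frac12D^h_{ij}+\frac14\|r_i-r_j\|^2$. Co-coercivity and Cauchy–Schwarz also give

$$\|u_i-u_j\|^2\le\gamma(2L_f+L_h)\big(D^f_{ij}+\tfrac12D^h_{ij}\big).$$

So $r/4$ is a twisted gradient with $\sigma=\max\{1,4\gamma(2L_f+L_h)\}$. With $\lambda_t=\alpha_t/4$, Theorem 4.1 gives $\|x_T-y_T\|=O(T^{-p})\|w_0-w_*\|$.

The original objective has a subgradient at $y_T$ of norm at most $(1/\gamma+L_f+L_h)\|x_T-y_T\|$. Also $\|y_T-x_*\|\le\|w_0-w_*\|+\|x_T-y_T\|$. The objective bound follows by convexity. ∎
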